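\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textheight=24cm,textwidth=15cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}^m}
\newcommand{\Sph}{\mathbb{S}^{m-1}}
\newcommand{\E}{\mathcal{E}_{s,p}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\title[A short proof of the uniform boundedness principle]
{A short proof of the uniform boundedness principle for Sobolev maps into manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

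\begin{abstract}
Monteil and Van Schaftingen proved that a superadditive energy which scales like the
$W^{s,p}$ energy, and which is finite on every Sobolev map from a ball into a manifold,
satisfies a linear estimate. We give a short, self-contained proof for all
$s\in(0,1]$ and $p\in[1,+\infty)$. One contraction of the ball to a point replaces
their extension, opening and buffer zone constructions, and one stopping rule handles
the subcritical, critical and supercritical cases together. Their assumption that the
energy vanishes on maps of zero Sobolev energy is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cM$ and $\cN$ be Riemannian manifolds with geodesic distances $d_\cM$ and
$d_\cN$, let $m=\dim\cM\ge1$ and let $p\in[1,+\infty)$. For $0<s<1$, the Sobolev energy
of a measurable map $u:\cM\to\cN$ is
\[
 \E(u,\cM)=\int_\cM\int_\cM\frac{d_\cN(u(x),u(y))^p}{d_\cM(x,y)^{m+sp}}\diff x\diff y;
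\]
on open subsets of $\R^m$ the Euclidean distance is used. For $s=1$, we embed $\cN$
isometrically in some $\R^\nu$ \cite{Nash} and set
$\mathcal{E}_{1,p}(u,\cM)=\int_\cM\abs{Du}^p$, with the value $+\infty$ if $u$ is not
weakly differentiable. In both cases $W^{s,p}(\cM,\cN)$ is the set of maps of finite
energy. Maps are defined at every point and are not identified when they agree almost
everywhere. The open ball of centre $c$ and radius $\rho$ in $\R^m$ is $\B_\rho(c)$; we
omit $c=0$ and $\rho=1$.

\subsection{Extension, approximation, lifting and superposition}
Several questions about a Sobolev map $u:\cM\to\cN$ ask whether some quantity
$\cG(u,\cM)$ is finite. Given $r\in(0,1]$, $q\in[1,+\infty)$ and a Riemannian manifold
$\cF$, the following four are studied in \cite{MVS}.
\begin{description}
\item[Extension of traces] $rq=sp+1$, and $\cG(u,\cM)$ is the infimum of
$\mathcal{E}_{r,q}(U,\cM\times(0,+\infty))$ over the $\cN$-valued maps $U$ with trace $u$.
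\item[Weak-bounded approximation] $rq=sp$, and $\cG(u,\cM)$ is the infimum of
$\liminf_{j}\mathcal{E}_{r,q}(u_j,\cM)$ over the sequences in $C^\infty(\cM,\cN)$ that
tend to $u$ almost everywhere.
\item[Lifting] $rq=sp$, a map $\pi:\cF\to\cN$ is given, and $\cG(u,\cM)$ is the infimum
of $\mathcal{E}_{r,q}(\psi,\cM)$ over the measurable maps $\psi:\cM\to\cF$ with
$\pi\circ\psi=u$.
\item[Superposition] $rq=sp$, a map $f:\cN\to\cF$ is given, and
$\cG(u,\cM)=\mathcal{E}_{r,q}(f\circ u,\cM)$, read as $+\infty$ if $f\circ u$ is not
measurable.
\end{description}
In each problem, solvability for all data forces an estimate
\cite[Theorems 1.1--1.4]{MVS}.

\begin{theorem}\label{concrete}
Let $s\in(0,1]$ and $p\in[1,+\infty)$, and let $\cM$ be compact or equal to $\R^m$.
Suppose that $\cN$ is connected, and that it is compact in the cases $sp>m$ and
$s=p=m=1$. Let $\cG$ be one of the four quantities above. If $\cG(u,\cM)<+\infty$ for
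all $u\in W^{s,p}(\cM,\cN)$, then for some $C>0$ the inequality
\[
 \cG(u,\B)\le C\,\E(u,\B)
\]
holds for all measurable $u:\B\to\cN$ when $sp<m$, and for all those with
$\E(u,\B)\le1/C$ when $sp\ge m$.
\end{theorem}

The first result of this kind, for weak-bounded approximation in $W^{1,p}$, was obtained
by Hang and Lin \cite[Theorem 9.6]{HangLin}. The passage from the failure of an estimate
to a counterexample is also a step in the obstructions found by Bethuel
\cite{BethuelExt,BethuelWeak} and by Detaille and Van Schaftingen \cite{DVS}.

\subsection{General uniform boundedness principle}
Monteil and Van Schaftingen identified the properties of $\cG$ that are responsible for
Theorem~\ref{concrete}.

\begin{definition}
An \emph{energy} over $\R^m$ with state space $\cN$ assigns a value
$\cG(u,A)\in[0,+\infty]$ to each open set $A\subset\R^m$ and each measurable
$u:A\to\cN$, in such a way that $\cG(u|_{A'},A')\le\cG(u,A)$ for open $A'\subset A$.
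Restrictions will be left implicit.
\end{definition}

Our purpose is to give a simpler proof of their main theorem \cite[Theorem 1.6]{MVS}.

\begin{theorem}[Nonlinear uniform boundedness principle]\label{uniform}
Let $m\ge1$, $s\in(0,1]$ and $p\in[1,+\infty)$. Suppose that the Riemannian manifold
$\cN$ is connected, and that it is compact in the cases $sp>m$ and $s=p=m=1$. Let $\cG$
be an energy over $\R^m$ with state space $\cN$ such that, for all measurable
$u:\R^m\to\cN$ and all open $A,A'\subset\R^m$,
\begin{enumerate}
\item[(i)] $\cG(u,A\cup A')\ge\cG(u,A)+\cG(u,A')$ if $A$ and $A'$ have disjoint closures,
\item[(ii)] $\cG(u,h+\lambda A)=\lambda^{m-sp}\,\cG(u(h+\lambda\,\cdot),A)$ for
$h\in\R^m$ and $\lambda>0$.
\end{enumerate}
If $\cG(u,\B)<+\infty$ for all $u\in W^{s,p}(\B,\cN)$, then for some $C>0$ the inequality
\[
 \cG(u,\B)\le C\,\E(u,\B)
\]
holds for all measurable $u:\B\to\cN$ when $sp<m$, and for all those with
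$\E(u,\B)\le1/C$ when $sp\ge m$.
\end{theorem}

In \cite{MVS} it is also assumed that $\cG(u,\B)=0$ whenever $\E(u,\B)=0$. Here this is
part of the conclusion.

The only earlier proof of the general statement known to us is the one in \cite{MVS}. It
is a gliding hump argument in the manner of Hang and Lin (see also \cite[\S1.4]{DVS}):
maps that violate the estimate are made constant outside a ball, and many small copies of
them are placed side by side. We keep this plan and simplify both of its halves.

\begin{description}
\item[Contraction]
In \cite{MVS}, a map is extended to a larger ball by inversion, then opened by the
technique of Brezis and Li \cite{BrezisLi}, then glued to a constant across a buffer
zone. Each operation has its own nonlocal estimate
\cite[Lemmas 2.4, 2.1 and 2.2]{MVS}. We compose the map once with the straight-line
contraction of the ball to a point, and make one estimate on the whole of $\R^m$
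(Lemma~\ref{contraction}). The contraction never leaves the original ball, so no
preliminary extension is required.
\item[Stopping]
In \cite{MVS}, the Sobolev energy of each hump is tuned to a prescribed size. This takes
three constructions, for $sp<m$, $sp=m$ and $sp>m$, and a further variant for
$s=p=m=1$, with growth rates matched to the radii of the humps. We instead use a grid of
$k^m$ copies and stop at the first $k$ for which they contribute at least $1$ to $\cG$.
Their contribution is proportional to $k^{sp}$ whatever the sign of $m-sp$, so the same
rule works for all exponents. It yields humps of arbitrarily small Sobolev energy in any
given ball, and no rates or radii have to be matched.
\end{description}

The remaining two ingredients, a patching inequality and cutoff functions of small
energy, are those of \cite{MVS}. We include their proofs, so that only textbook facts
about $W^{1,p}$ are taken for granted. The complements in \cite{MVS} on the density of
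counterexamples and on the cases $s=0$ and $s>1$ are not considered here.

\subsection{Structure of the article}
Section~\ref{toolbox} contains the three lemmas. Theorem~\ref{uniform} is proved in
Section~\ref{general} and Theorem~\ref{concrete} in Section~\ref{applications}.

\section{Toolbox}\label{toolbox}

From now on we write $d=d_\cN$, and $X\lesssim Y$ means that $X\le CY$ with $C$ depending
only on $m$, $s$ and $p$. By a change of variables,
\begin{equation}\label{scaling}
 \E\bigl(u((\cdot-c)/\rho),\R^m\bigr)=\rho^{m-sp}\,\E(u,\R^m).
\end{equation}

\subsection{Contracting the ball to a point}
The proof of the first lemma borrows three devices. Averaging over the centre of a radial
construction is familiar from the deformation theorem \cite{FedererFleming} and from the
Poincar\'e lemma with $L^p$ bounds \cite{IwaniecLutoborski}. For $s=1$, the chain rule is
justified by Fuglede's argument \cite{Fuglede} (see also \cite{BPVS}). For $s<1$, two
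values of the map are compared through an averaged third one, as in
\cite[Lemma 2.1]{MVS}.

\begin{lem}[Contraction]\label{contraction}
Every $u\in W^{s,p}(\B,\cN)$ has a measurable extension $v:\R^m\to\cN$ which is constant
on $\R^m\setminus\B_2$ and satisfies $\E(v,\R^m)\lesssim\E(u,\B)$.
\end{lem}

\begin{proof}
Let $P$ be the nearest point projection onto the closed unit ball and let
$\tau(x)=(1-\operatorname{dist}(x,\B))_+$. For $a\in\B_{1/2}$ and $x\in\R^m$, set
\[
 \varphi_a(x)=a+\tau(x)\,(P(x)-a).
\]
Since $P$ and $\tau$ are $1$-Lipschitz, $\varphi_a$ is $3$-Lipschitz. It is the identity
on $\B$ and equals $a$ outside $\B_2$. On the annulus $1<\abs x<2$ it is given in polar
coordinates by $t\omega\mapsto a+(2-t)(\omega-a)$. This is a diffeomorphism onto
$\B\setminus\{a\}$, with
\[
 \abs{\det D\varphi_a(t\omega)}=(1-a\cdot\omega)\Bigl(\frac{2-t}{t}\Bigr)^{m-1}
 \ge\frac12\Bigl(\frac{\abs{\varphi_a(t\omega)-a}}{3}\Bigr)^{m-1}.
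\]
Thus $v_a=u\circ\varphi_a$, defined arbitrarily on the null set $\partial\B$, is a
measurable extension of $u$ which is constant outside $\B_2$. Moreover, for measurable
$f:\B\to[0,+\infty]$,
\[
 \int_{\B_3}f\circ\varphi_a\lesssim
 \int_{\B}f+\int_{\B}\frac{f(z)}{\abs{z-a}^{m-1}}\diff z+f(a),
\]
and integration in $a$ gives
\begin{equation}\label{average}
 \int_{\B_{1/2}}\Bigl(\int_{\B_3}f\circ\varphi_a\Bigr)\diff a\lesssim\int_{\B}f .
\end{equation}
Define the energy density of $u$ at $\xi\in\B$ by
\[
 e(\xi)=\abs{Du(\xi)}^p\quad\text{if }s=1,\qquad
 e(\xi)=\int_{\B}\frac{d(u(\xi),u(z))^p}{\abs{\xi-z}^{m+sp}}\diff z\quad\text{if }s<1,
\]
so that $\int_{\B}e=\E(u,\B)$. By \eqref{average} with $f=e$, one of the maps $v_a$ has
the required energy once we know that
\begin{equation}\label{chain}
 \E(v_a,\R^m)\lesssim\int_{\B_3}e\circ\varphi_a
 \qquad\text{for almost every }a\in\B_{1/2}.
\end{equation}

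\emph{If $s=1$}, choose $u_j\in C^\infty(\R^m,\R^\nu)$ tending to $u$ in
$W^{1,p}(\B,\R^\nu)$ so fast that $f=\sum_j(\abs{u_j-u}^p+\abs{Du_j-Du}^p)$ is integrable
on $\B$. By \eqref{average}, $f\circ\varphi_a$ is integrable on $\B_3$ for almost every
$a$. For such $a$, the Lipschitz maps $u_j\circ\varphi_a$ tend to $v_a$ in $L^p(\B_3)$,
and their derivatives tend to $(Du\circ\varphi_a)D\varphi_a$ in $L^p(\B_3)$. Hence $v_a$
is weakly differentiable in $\B_3$, with $\abs{Dv_a}^p\le3^p\,e\circ\varphi_a$. As $v_a$
is constant outside $\B_2$, this proves \eqref{chain}.

\emph{If $s<1$}, define for $\xi\in\B$ the nondecreasing function of $t>0$
\[
 H(\xi,t)=\int_{\B\cap\B_t(\xi)}\frac{d(u(\xi),u(z))^p}{\abs{\xi-z}^m}\diff z.
\]
By Tonelli's theorem,
\begin{equation}\label{tonelli}
 \int_{\R^m}\frac{H(\xi,3\abs h)}{\abs h^{m+sp}}\diff h
 =\int_{\B}\frac{d(u(\xi),u(z))^p}{\abs{\xi-z}^m}
 \int_{3\abs h>\abs{\xi-z}}\frac{\diff h}{\abs h^{m+sp}}\diff z\lesssim e(\xi).
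\end{equation}
Let $\xi,\eta\in\B$ with $t=\abs{\xi-\eta}>0$. The ball
$(1-\frac t4)\frac{\xi+\eta}2+\frac t4\B$, of radius $t/4$, lies in
$\B\cap\B_t(\xi)\cap\B_t(\eta)$. Averaging the inequality
\[
 d(u(\xi),u(\eta))^p\le2^{p-1}\bigl(d(u(\xi),u(z))^p+d(u(\eta),u(z))^p\bigr)
\]
over $z$ in this ball gives $d(u(\xi),u(\eta))^p\lesssim H(\xi,t)+H(\eta,t)$. Since
$\varphi_a$ is $3$-Lipschitz, we obtain for $x,y\in\R^m\setminus\partial\B$
\[
 d(v_a(x),v_a(y))^p\lesssim H(\varphi_a(x),3\abs{x-y})+H(\varphi_a(y),3\abs{x-y}).
\]
Only pairs with $x\in\B_2$ or $y\in\B_2$ contribute to $\E(v_a,\R^m)$. This set of pairs
is symmetric, so it suffices to integrate the first term over it. Separating
$x\in\B_2$ from $x\notin\B_2$ and using \eqref{tonelli}, we get
\begin{align*}
 \E(v_a,\R^m)
 &\lesssim\int_{\B_2}\int_{\R^m}
   \frac{H(\varphi_a(x),3\abs{x-y})}{\abs{x-y}^{m+sp}}\diff y\diff x
 +\int_{\B_2}\int_{\R^m\setminus\B_2}
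   \frac{H(a,3\abs{x-y})}{\abs{x-y}^{m+sp}}\diff x\diff y\\
 &\lesssim\int_{\B_2}e\circ\varphi_a+e(a).
\end{align*}
This implies \eqref{chain}, because $\varphi_a=a$ on $\B_3\setminus\B_2$.
\end{proof}

\subsection{Patching Sobolev maps}
The next lemma is a version of \cite[Lemma 2.3]{MVS}.

\begin{lem}[Patching]\label{patching}
Let $(A_i)$ be a family of disjoint measurable subsets of $\R^m$ which is finite, or
countable with bounded union. Let $b\in\cN$, and let $u_i:\R^m\to\cN$ be measurable with
$u_i=b$ outside $A_i$. The map $u$ equal to $u_i$ on each $A_i$ and to $b$ elsewhere
satisfies
\[
 \E(u,\R^m)\le2^{p-1}\sum_i\E(u_i,\R^m).
\]
\end{lem}

\begin{proof}
If $x\in A_i$ and $y\in A_j$ with $i\ne j$, then $u_i(y)=b=u_j(x)$, and so
\[
 d(u(x),u(y))\le d(u_i(x),u_i(y))+d(u_j(x),u_j(y)).
\]
For any other pair, $u$ agrees with a single $u_i$ at both points. Hence
$d(u(x),u(y))^p\le2^{p-1}\sum_id(u_i(x),u_i(y))^p$ for all $x$ and $y$, which settles the
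case $s<1$.

For $s=1$, assume that the sum of the energies is finite. We have $u-b=\sum_i(u_i-b)$,
and $Du_i=0$ almost everywhere outside $A_i$. Thus $\sum_iDu_i$ converges in $L^p$. If
the family is infinite, Poincar\'e's inequality on a ball containing all the $A_i$ shows
that $\sum_i(u_i-b)$ converges in $W^{1,p}$. In either case $u$ is weakly differentiable
and $\abs{Du}^p=\sum_i\abs{Du_i}^p$ almost everywhere.
\end{proof}

\subsection{Cutoff functions}
A \emph{cutoff} in a ball $A$ is a Lipschitz function $\zeta:\R^m\to[0,1]$ that vanishes
outside $A$ and equals $1$ on some open cube. Such a function has finite energy. The
exponents for which Theorem~\ref{uniform} allows a noncompact target are exactly those
with
\begin{equation}\label{null}
 sp<m,\qquad\text{or}\qquad sp=m\ \text{ and }\ p>1.
\end{equation}
It is classical that points then have zero capacity (compare \cite[Lemma 3.2]{MVS}).

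\begin{lem}\label{cutoff}
Under \eqref{null}, every ball admits cutoffs $\zeta$ with $\E(\zeta,\R^m)$ arbitrarily
small.
\end{lem}

\begin{proof}
If $sp<m$, shrink any cutoff and use \eqref{scaling}. If $sp=m$, then by \eqref{scaling}
it suffices to treat $\B$. For $L>0$, let $g(t)=\min\{1,(-t)_+/L\}$ and
$\zeta(x)=g(\ln\abs x)$, with $\zeta(0)=1$. When $s=1$, the energy of $\zeta$ is
$\abs{\Sph}L^{1-p}$. When $s<1$, we note that $g$ is $1/L$-Lipschitz and has total
variation $1$, so that $\int_\R\abs{g(t+h)-g(t)}^p\diff t\le L^{1-p}\abs h^p$. Fix a unit
vector $\omega$. By radial symmetry and the substitution $x=\exp(t)\,\omega$,
$y=\exp(t)\,z$,
\[
 \E(\zeta,\R^m)
 =\abs{\Sph}\int_{\R^m}\int_\R
   \frac{\abs{g(t+\ln\abs z)-g(t)}^p}{\abs{z-\omega}^{2m}}\diff t\diff z
 \lesssim L^{1-p}\int_{\R^m}\frac{\bigl\lvert\ln\abs z\bigr\rvert^p}{\abs{z-\omega}^{2m}}\diff z .
\]
The last integral converges at $0$ and at infinity, and it converges at $\omega$ because
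$p=m/s>m$. In both cases we let $L\to+\infty$.
\end{proof}

\section{General uniform boundedness principle}\label{general}

We construct a map of infinite energy $\cG$ from a sequence that violates the estimate.
The following statement contains the three cases of \cite[Theorem 3.1]{MVS}.

\begin{theorem}\label{obstruction}
Let $m$, $s$, $p$ and $\cN$ be as in Theorem~\ref{uniform}, and let $\cG$ be an energy
satisfying \textup{(i)} and \textup{(ii)}. Suppose that there are measurable maps
$u_n:\B\to\cN$, $n\ge1$, with
\begin{equation}\label{failure}
 \cG(u_n,\B)>n\,\E(u_n,\B),\qquad\text{and}\qquad
 \E(u_n,\B)\to0\ \text{ if }sp\ge m.
\end{equation}
Then there is $b\in\cN$ such that, for each $\varepsilon>0$, some measurable map
$u:\R^m\to\cN$ satisfies
\[
 u=b\ \text{ outside }\B_{1/2},\qquad\E(u,\R^m)\le\varepsilon,\qquad\cG(u,\B)=+\infty.
\]
Under \eqref{null}, every $b\in\cN$ has this property.
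\end{theorem}

\begin{proof}
Write $E_n=\E(u_n,\B)$ and $G_n=\cG(u_n,\B)$. By \eqref{failure}, $E_n<+\infty$ and
$G_n\in(0,+\infty]$. Let $v_n$ be the extension of $u_n$ given by
Lemma~\ref{contraction}, and let $b_n$ be its value outside $\B_2$. If \eqref{null}
holds, let $b\in\cN$ be arbitrary. Otherwise $\cN$ is compact, and we pass to a
subsequence along which $b_n$ converges to a point $b$; this preserves \eqref{failure}.
Join $b$ to $b_n$ by a path $\gamma_n:[0,1]\to\cN$ with Lipschitz constant at most
$2d(b,b_n)$.

\medskip\noindent
\emph{Step 1: A hump in any ball.}
Given an open ball $A$, we construct maps $w_n:\R^m\to\cN$ such that
\begin{equation}\label{hump}
 w_n=b\ \text{ outside }A,\qquad\cG(w_n,A)\ge1,\qquad\E(w_n,\R^m)\to0.
\end{equation}
Choose cutoffs $\zeta_n$ in $A$, and open cubes $Q_n$ of side $4\ell_n$ on which
$\zeta_n=1$, so that
\begin{equation}\label{plateau}
 d(b,b_n)^p\,\E(\zeta_n,\R^m)\to0\qquad\text{and}\qquad\ell_n^{m-sp}E_n\to0.
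\end{equation}
If \eqref{null} fails, a fixed cutoff and a fixed cube will do, since $b_n\to b$ and
$E_n\to0$. If \eqref{null} holds, Lemma~\ref{cutoff} provides the first limit; the second
is part of \eqref{failure} when $sp=m$ and is obtained by shrinking $Q_n$ when $sp<m$.

For an integer $k\ge1$, divide $Q_n$ into $k^m$ equal cubes, with centres $c_i$, and put
$\rho=\ell_n/k$. The balls $\B_{2\rho}(c_i)$ are disjoint and lie in $Q_n$. Define
\[
 w_n(x)=
 \begin{cases}
  v_n((x-c_i)/\rho)&\text{if }x\in\B_{2\rho}(c_i)\text{ for some }i,\\
  \gamma_n(\zeta_n(x))&\text{otherwise},
 \end{cases}
\]
so that $w_n=b$ outside $A$. The scaling factors of the $k^m$ copies add up to
\[
 \mu_n(k)=k^m\rho^{m-sp}=\ell_n^{m-sp}k^{sp}.
\]
The balls $\B_\rho(c_i)$ have disjoint closures, and $w_n(c_i+\rho\,\cdot)=u_n$ on $\B$.
Monotonicity, (i) and (ii) therefore give
\begin{equation}\label{lower}
 \cG(w_n,A)\ge\mu_n(k)\,G_n.
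\end{equation}
Next, $\gamma_n\circ\zeta_n$ equals $b_n$ on $Q_n$, and $v_n((\cdot-c_i)/\rho)$ equals
$b_n$ outside $\B_{2\rho}(c_i)$. We apply Lemma~\ref{patching} with the point $b_n$ and
the sets $\R^m\setminus Q_n$ and $\B_{2\rho}(c_i)$. Together with \eqref{scaling} and
Lemma~\ref{contraction}, it gives
\begin{equation}\label{upper}
 \E(w_n,\R^m)\lesssim d(b,b_n)^p\,\E(\zeta_n,\R^m)+\mu_n(k)\,E_n.
\end{equation}

Now let $k$ be the \emph{least} positive integer with $\mu_n(k)G_n\ge1$. It exists
because $sp>0$ and $G_n>0$. If $k=1$, then $\mu_n(k)E_n=\ell_n^{m-sp}E_n$. If $k\ge2$,
then by \eqref{failure} and minimality,
\[
 \mu_n(k)\,E_n\le2^{sp}\mu_n(k-1)\,\frac{G_n}{n}<\frac{2^{sp}}{n}.
\]
With this choice of $k$, \eqref{hump} follows from \eqref{plateau}, \eqref{lower} and
\eqref{upper}.

\medskip\noindent
\emph{Step 2: Patching the humps.}
Take any open balls $A_1,A_2,\dotsc$ in $\B_{1/2}$ with disjoint closures. For each $j$,
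Step~1 gives a map $w^j$, equal to $b$ outside $A_j$, with $\cG(w^j,A_j)\ge1$ and
$\E(w^j,\R^m)\le2^{-j-p}\varepsilon$. Let $u=w^j$ on each $A_j$ and $u=b$ elsewhere. Then
$\E(u,\R^m)\le\varepsilon$ by Lemma~\ref{patching}. By monotonicity and (i),
\[
 \cG(u,\B)\ge\sum_{j=1}^J\cG(w^j,A_j)\ge J\qquad\text{for every }J\ge1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
If the conclusion fails for $C=n$, there is a measurable map $u_n$ with
$\cG(u_n,\B)>n\,\E(u_n,\B)$, and with $\E(u_n,\B)\le1/n$ in case $sp\ge m$. If this
happened for every $n\ge1$, Theorem~\ref{obstruction} would give
$u\in W^{s,p}(\B,\cN)$ with $\cG(u,\B)=+\infty$, contrary to the hypothesis.
\end{proof}

\section{Concrete uniform boundedness principles}\label{applications}

The four applications follow, as in \cite[\S4]{MVS}, by placing the map of
Theorem~\ref{obstruction} in a chart.

\begin{proof}[Proof of Theorem~\ref{concrete}]
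Call a \emph{competitor} for $u$ an extension, an approximating sequence, a lifting or
the map $f\circ u$, according to the problem. A competitor on an open subset of $\R^m$
restricts to a competitor on each smaller open set. Since $\mathcal{E}_{r,q}$ is monotone
and superadditive in the domain, and $\liminf$ is superadditive, $\cG$ is an energy
satisfying (i). Translations and dilations carry competitors to competitors. A dilation
of ratio $\lambda$ multiplies their energy by $\lambda^{m+1-rq}$ for extensions and by
$\lambda^{m-rq}$ otherwise. This factor is $\lambda^{m-sp}$ in every case, so (ii) holds.

Suppose that the estimate fails for every $C$. As above, Theorem~\ref{obstruction} gives
$u\in W^{s,p}(\R^m,\cN)$, equal to a constant $b$ outside $\B_{1/2}$, with
$\cG(u,\B)=+\infty$. If $\cM=\R^m$, this contradicts the hypothesis by monotonicity.

If $\cM$ is compact, take a smooth bi-Lipschitz embedding $\Phi$ of the closed unit ball
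into $\cM$. Set $\tilde u=u\circ\Phi^{-1}$ on $\Phi(\B)$ and $\tilde u=b$ elsewhere. The
energy of $\tilde u$ on $\Phi(\B)$ is finite. A further contribution arises only when
$s<1$, from pairs with one point in $\Phi(\B_{1/2})$ and the other outside $\Phi(\B)$.
These two sets are a positive distance apart, so the contribution is at most a constant
times
\[
 \int_{\B_{1/2}}d(u(x),b)^p\diff x
 \lesssim\int_{\B\setminus\B_{1/2}}\int_{\B_{1/2}}
 \frac{d(u(x),u(y))^p}{\abs{x-y}^{m+sp}}\diff x\diff y<+\infty.
\]
Hence $\tilde u\in W^{s,p}(\cM,\cN)$, and by hypothesis $\tilde u$ has a competitor of
finite energy. Composing it with $\Phi$, or with $\Phi\times\operatorname{id}$ for an
extension, we obtain a competitor of finite energy for $u$ on $\B$. This contradicts
$\cG(u,\B)=+\infty$.
\end{proof}

\end{document}
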